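# A short proof of the Cranston–Kim–Yu theorems on injective colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cranston, Kim and Yu proved that a graph with maximum degree $\Delta\ge3$ has an injective colouring with $\Delta+1$ colours if its maximum average degree is at most $5/2$, and with $\Delta$ colours if it is less than $42/19$. We give a short self-contained proof, valid for list colouring, which consists of one recolouring lemma and some counting. The same lemma gives their two theorems on planar graphs, with planarity replaced by a bound on the maximum average degree. In a separate last section we use a theorem of Kostochka and Yancey to show that the best constants for ordinary colouring are $28/11$ and $9/4$.

## 1. Introduction

Graphs are finite and simple unless stated otherwise. A vertex colouring of $G$ is *injective* if any two vertices with a common neighbour get different colours [10]. Write $\chi_i(G)$ for the least number of colours needed, and $\chi_i^\ell(G)$ for the list version. If $G$ has maximum degree $\Delta$, then $\Delta\le\chi_i(G)\le\chi_i^\ell(G)$. Let $\operatorname{mad}(G)$ be the largest average degree of a subgraph of $G$.

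### Known results

The main theorem of Cranston, Kim and Yu [6, Theorem 4] is the following.

- If $\operatorname{mad}(G)\le 5/2$, then $\chi_i(G)\le\Delta+1$.
- If $\Delta\ge3$ and $\operatorname{mad}(G)<42/19$, then $\chi_i(G)=\Delta$.

The condition $\Delta\ge3$ is implicit in [6], and a triangle shows that it is needed. They also proved [6, Theorem 5] that a planar graph with $\Delta\ge4$ has $\chi_i\le\Delta+1$ if its girth is at least $9$, and $\chi_i=\Delta$ if its girth is at least $13$.

Stronger results are known for larger $\Delta$. For example, Borodin and Ivanova [5] obtained $\chi_i=\Delta$ for planar graphs with $\Delta\ge5$ and girth at least $12$. Bonamy, Lévêque and Pinlou obtained $\chi_i^\ell\le\Delta+1$ when $\Delta\ge17$ and $\operatorname{mad}<3$ [1], and $\chi_i^\ell=\Delta$ when $\operatorname{mad}<3-\varepsilon$ and $\Delta$ is large in terms of $\varepsilon$ [2]. These results do not cover the smallest degrees, for which the surveys in [7] and [12] quote [6]. I know of no other proof of the full theorems of [6].

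### What is new

We give a short proof of the following statement.

**Theorem 1.** *Let $G$ be a graph with maximum degree $\Delta$.*

*(a) If $\operatorname{mad}(G)\le5/2$, then $\chi_i^\ell(G)\le\Delta+1$.*

*(b) If $\Delta\ge3$ and $\operatorname{mad}(G)<42/19$, then $\chi_i^\ell(G)=\Delta$.*

*(c) If $\Delta\ge4$ and $\operatorname{mad}(G)<18/7$, then $\chi_i^\ell(G)\le\Delta+1$.*

*(d) If $\Delta\ge4$ and $\operatorname{mad}(G)<26/11$, then $\chi_i^\ell(G)=\Delta$.*

Parts (a) and (b) are the main theorem of [6], extended to lists. (A list version is stated in [6] for part (a) with $\Delta=3$.) A planar graph of girth at least $g$ has $\operatorname{mad}<2g/(g-2)$, so (c) and (d) contain the two planar results of [6].

The proof of the main theorem in [6] consists of four separate arguments. The two for $\Delta=3$ use different auxiliary graphs and different colouring extensions, and both rely on a list-colouring theorem of Vizing and on the characterisation of degree-choosable graphs. The planar results use discharging on faces. The one for girth $13$ takes six reducible configurations, two discharging phases and five claims.

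Our proof of Theorem 1 quotes no theorem, and colours are handled only in Lemma 4. The saving comes from minimising the set of vertices to be coloured, instead of the graph $G$. This separates the two roles of a vertex: receiving a colour, and forcing its neighbours to have different colours. Lemma 3 shows that the separation costs nothing in density.

The same framework also gives the best constants for ordinary colouring.

**Theorem 2.** *If $\operatorname{mad}(G)<28/11$, then $\chi_i(G)\le\Delta+1$. If $\Delta\ge3$ and $\operatorname{mad}(G)<9/4$, then $\chi_i(G)=\Delta$. Neither constant can be increased.*

Cranston and West [7] record the second constant as unknown, lying between $42/19$ and $7/3$. Theorem 2 also gives $\chi_i=\Delta$ for planar graphs with $\Delta\ge3$ and girth at least $18$, where Lužar, Škrekovski and Tancer [13] needed girth $19$. Its proof uses a theorem of Kostochka and Yancey. It is confined to Section 5, and Theorem 1 does not depend on it.

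**Credit for ideas.** Lemma 4 is an elementary special case of Gallai's theorem on the low-degree vertices of critical graphs [9], whose list form is due to Borodin [3] and to Erdős, Rubin and Taylor [8]. We prove it directly. Bounding the number of vertices of degree $2$ by restricting cycles goes back to Borodin [4], and is also used in [6].

## 2. The framework

Let $k\ge\Delta\ge3$, and suppose that $G$ has no injective colouring from some lists $L(v)$ of size $k$. We shall bound $\operatorname{mad}(G)$ from below.

Say that two vertices *conflict* if they have a common neighbour in $G$. Choose a minimal set $S\subseteq V(G)$ that cannot be coloured from its lists with conflicting vertices coloured differently. Let $K$ be the graph of conflicts on $S$. By minimality, every vertex has degree at least $k$ in $K$.

Let $W$ be the set of vertices of $G$ with at least two neighbours in $S$, and let $T$ be a copy of $W$ disjoint from $S$. Form a bipartite graph $B$ with parts $S$ and $T$, joining $v\in S$ to the copy of $w\in W$ whenever $vw\in E(G)$. Let $B$ have $n$ vertices and $m$ edges.

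**Lemma 3.** $\operatorname{mad}(G)\ge 2m/n$.

*Proof.* Write $e(X)$ for the number of edges of $G[X]$. Each edge of $B$ comes from an edge of $G[S\cup W]$. Such an edge gives at most two edges of $B$, and gives two only if both its ends lie in $S\cap W$. Hence
$$2m\le 2e(S\cup W)+2e(S\cap W)\le\operatorname{mad}(G)\,\bigl(|S\cup W|+|S\cap W|\bigr)=\operatorname{mad}(G)\,n.\qquad\square$$

From now on, neighbourhoods $N(\cdot)$ and degrees $d(\cdot)$ refer to $B$ unless another graph is named. All degrees are at most $\Delta$, and those in $T$ are at least $2$. Two vertices of $S$ conflict exactly when they have a common neighbour in $B$. Therefore
$$\sum_{w\in N(v)}\bigl(d(w)-1\bigr)\ \ge\ \deg_K(v)\ \ge\ k\qquad(v\in S).\tag{1}$$
In particular $d(v)\ge2$.

The *type* of $v\in S$ is the list of the degrees of its neighbours, in nondecreasing order. Call $v$ *tight* if the sum in (1) equals $k$. A tight vertex conflicts with exactly $k$ vertices of $S$, and shares exactly one neighbour with each of them.

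**Lemma 4.** *Let $C$ be an induced cycle of $K$ whose vertices are tight. Then $C$ is odd. If a tight vertex $x$ outside $C$ conflicts with two vertices of $C$, then it conflicts with all of them.*

*Proof.* By minimality, $K-V(C)$ has a proper colouring from the lists. Take any such colouring. Each $v\in V(C)$ conflicts with $k-2$ coloured vertices, so the set $A(v)\subseteq L(v)$ of colours still available at $v$ has size at least $2$. The cycle $C$ cannot be coloured from these sets.

If $u,v$ were consecutive on $C$ and $A(u)\not\subseteq A(v)$, we could give $u$ a colour outside $A(v)$ and colour greedily around $C$, ending at $v$. So all the sets $A(v)$ are equal. It follows that they have size $2$ and that $C$ is odd.

The vertex $x$ conflicts with at most $k-2$ coloured vertices, so we can change its colour $\alpha$ to another one. Let $v\in V(C)$ conflict with $x$. Since $|A(v)|=2$, the $k-2$ coloured vertices in conflict with $v$ had distinct colours from $L(v)$. So $\alpha$ was unavailable at $v$ before the change and is available after it. Both before and after, all vertices of $C$ have the same available set. Thus the change affects every vertex of $C$, and $x$ conflicts with all of them. $\square$

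Let $Z$ be the set of tight vertices of degree $2$. Regard each member of $Z$ as an edge joining its two neighbours. This defines a graph $F$ with vertex set $T$ and edge set $Z$. It is simple, because two tight vertices share at most one neighbour. Its line graph is $K[Z]$.

**Lemma 5.** *Every component of $F$ is a tree or a cycle. In particular, $|Z|\le|N(Z)|$.*

*Proof.* Otherwise $F$ has a cycle $C$ and a further edge $x$ with an end on $C$. The edges of $C$ form an induced cycle of $K$, and $x$ meets at least two of them. By Lemma 4, $C$ is odd and $x$ meets all its edges. Since $x$ meets at most four edges of $C$, the cycle is a triangle. Then both ends of $x$ lie on this triangle, which is impossible as $F$ is simple. $\square$

**Counting.** Let $T_j$ be the set of vertices of degree $j$ in $T$, and put $t_j=|T_j|$. Let $s_j$ be the number of vertices of degree $j$ in $S$.

Suppose that $Y\subseteq S$ and $U\subseteq T$ satisfy $|Y|\le|U|$. Given $p,q,r>0$, define for $v\in S$
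$$\varphi(v)=p-q\,[v\in Y]+\sum_{w\in N(v)}\frac{p+q\,[w\in U]}{d(w)},$$
where a bracket is $1$ if its condition holds and $0$ otherwise. Then
$$\sum_{v\in S}\varphi(v)=pn+q(|U|-|Y|)\ge pn,\qquad\text{while}\qquad\sum_{v\in S}d(v)=m.$$
So Lemma 3 gives:
$$\text{if }\varphi(v)\le r\,d(v)\text{ for all }v\in S,\text{ then }\operatorname{mad}(G)\ge 2p/r.\tag{2}$$

## 3. Proof of the main theorem

We prove parts (b), (c) and (a) of Theorem 1, in that order. Each time we assume that some lists of size $k$ admit no injective colouring, and contradict the bound on $\operatorname{mad}(G)$.

### Part (b): $k=\Delta\ge3$

Take $Y=Z$, $U=T$, $p=21$ and $q=3$. Lemma 5 gives $|Y|\le|U|$. Each neighbour $w$ of $v$ contributes $24/d(w)$ to $\varphi(v)$.

- If $d(v)\ge3$, then $\varphi(v)\le21+12\,d(v)\le19\,d(v)$.
- If $v$ has type $(i,j)$ with $i\ge3$, then $\varphi(v)\le21+8+8<38$.
- If $v$ has type $(2,j)$, then (1) forces $j=k$, so $v\in Z$ and $\varphi(v)\le21-3+12+8=38$.

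By (2) with $r=19$, we get $\operatorname{mad}(G)\ge42/19$. $\square$

### Part (c): $k=\Delta+1\ge5$

A vertex of type $(i,j)$ has $j\le k-1$ and $i+j\ge k+2\ge7$. So $i\ge3$ and $j\ge4$, and also $i\ge4$ unless the vertex is tight.

Take $Y=Z$, $U=T\setminus T_2$, $p=9$ and $q=1$. Since $N(Z)\subseteq U$, Lemma 5 gives $|Y|\le|U|$. A neighbour of degree $2$ contributes $9/2$ to $\varphi(v)$, and one of degree $j\ge3$ contributes $10/j$.

- If $v\in Z$, then $\varphi(v)\le9-1+\frac{10}3+\frac{10}4<14$.
- If $d(v)=2$ and $v\notin Z$, then $\varphi(v)\le9+\frac{10}4+\frac{10}4=14$.
- If $v$ has type $(2,2,j)$, then $j\ge4$ by (1), so $\varphi(v)\le9+9+\frac{10}4<21$. Any other $v$ of degree $3$ has $\varphi(v)\le9+\frac92+\frac{20}3<21$.
- If $d(v)\ge4$, then $\varphi(v)\le9+\frac92d(v)<7\,d(v)$.

By (2) with $r=7$, we get $\operatorname{mad}(G)\ge18/7$. $\square$

### Part (a)

If $\Delta\le2$, each vertex conflicts with at most $\Delta(\Delta-1)\le\Delta$ others, so greedy colouring works. If $\Delta\ge4$, part (c) applies. So let $\Delta=3$ and $k=4$. By (1), the possible types are
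$$(3,3),\qquad(2,2,3),\qquad(2,3,3),\qquad(3,3,3),$$
and the first two are tight. Thus $F$ has $s_2$ edges, all with both ends in $T_3$. We claim that
$$s_2\le t_3,\text{ and if equality holds then no vertex has type }(2,2,3).\tag{3}$$
Lemma 5 gives the inequality, and shows that in the case of equality every vertex of $T_3$ lies on a cycle of $F$. A vertex of type $(2,2,3)$ would then conflict with exactly two edges of such a cycle, contrary to Lemma 4. This proves (3).

Counting the edges of $B$ at $T_2$ from the list of types gives
$$t_2\le s_3,\text{ and if equality holds then every }v\in S\text{ of degree }3\text{ has type }(2,2,3).\tag{4}$$

Equality in both (3) and (4) would give $s_3=t_2=0$, and then $2s_2=m=3t_3=3s_2$. This is impossible since $m>0$. Hence $s_2+t_2<s_3+t_3$. So $B$ has average degree greater than $5/2$, and Lemma 3 gives $\operatorname{mad}(G)>5/2$. $\square$

This completes the proof of the main theorem of [6], and of its planar theorem for girth $9$.

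## 4. Proof of Theorem 1(d)

Here $k=\Delta\ge4$. Let $U=T_2\cup T_k$, and let $Y$ be the set of tight vertices with at least two neighbours in $U$.

**Lemma 6.** $|Y|\le|U|$.

*Proof.* Regard each member of $Y$ as an edge joining two of its neighbours in $U$, chosen arbitrarily. This defines a simple graph $H$ on $U$. It suffices to show that each component of $H$ has at most one cycle.

Let $C$ be a cycle of $H$ that is not a whole component. Some vertex $w$ of $C$ has degree at least $3$ in $H$, so $w\in T_k$. Let $Q$ be the set of tight vertices in $N(w)$. Each $x\in Q$ has type $(2,k)$; write $N(x)=\{u_x,w\}$. Thus $Q$ is exactly the set of edges of $H$ at $w$, and $|Q|\ge3$.

The edges of $C$ form a path in $K$ of length at least $2$, whose ends are in $Q$ and whose interior vertices are tight and outside $N(w)$. Let $P$ be a shortest path of $K$ with these properties. Its ends conflict, so by minimality it closes up to an induced cycle of $K$.

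Take $x\in Q$ that is not an end of $P$. It conflicts with both ends, and hence with every vertex of $P$, by Lemma 4. But $x$ conflicts with only one vertex of $S\setminus N(w)$, namely the other neighbour of $u_x$. So $P$ has a single interior vertex $y$, and $y$ conflicts with every member of $Q$. That is, $N(u_x)=\{x,y\}$ for every $x\in Q$.

The cycle $C$ passes through two of the vertices $u_x$, so the edge $y$ of $H$ joins these two. The component of $H$ containing $C$ is therefore the star $Q$ together with the edge $y$. It has exactly one cycle. $\square$

Take $p=13$ and $q=3$. A neighbour of degree $2$ contributes $8$ to $\varphi(v)$, one of degree $3$ contributes $13/3$, and any other contributes at most $4$. By (1), the types $(2,2,2)$ and $(2,j)$ with $j<k$ do not occur. Also by (1), every vertex of type $(2,k)$, $(2,2,3)$ or $(2,2,2,2)$ is tight, and so lies in $Y$. This gives the following bounds.

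| Vertex $v$ | Upper bound on $\varphi(v)$ |
|---|---|
| type $(2,k)$ | $13-3+8+4=22$ |
| any other of degree $2$ | $13+\frac{26}3<22$ |
| type $(2,2,3)$ | $13-3+16+\frac{13}3<33$ |
| any other of degree $3$ | $13+\max\{16+4,\ 8+\frac{26}3\}=33$ |
| type $(2,2,2,2)$ | $13-3+32<44$ |
| any other of degree $4$ | $13+24+\frac{13}3<44$ |
| degree $d\ge5$ | $13+8d<11d$ |

By (2) with $r=11$, we get $\operatorname{mad}(G)\ge26/11$. This completes the proof of Theorem 1. $\square$

## 5. The best constants

This section proves Theorem 2. A graph is *$h$-critical* if it is not $(h-1)$-colourable but all its proper subgraphs are.

**Theorem (Kostochka and Yancey [11]).** *For $h\ge4$, an $h$-critical graph on $s$ vertices has at least*
$$\frac{(h+1)(h-2)s-h(h-3)}{2(h-1)}$$
*edges.*

Since $28/11<18/7$ and $9/4<26/11$, Theorem 1 covers $\Delta\ge4$. Greedy colouring covers $\Delta\le2$ in the first statement. So let $\Delta=3$, and use Section 2 with every list equal to $\{1,\dots,k\}$.

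By the minimality of $S$, the graph $K$ has a spanning $(k+1)$-critical subgraph. Also $K$ has at most $t_2+3t_3$ edges. Hence
$$3(t_2+3t_3)\ge5|S|-2\quad\text{if }k=3,\qquad\quad 4(t_2+3t_3)\ge9|S|-5\quad\text{if }k=4.\tag{5}$$

### Four colours

Let $a,b,c$ be the numbers of vertices of types $(2,2,3)$, $(2,3,3)$, $(3,3,3)$ respectively. Put $\tau=t_3-s_2$, which is nonnegative by (3). Counting edges gives $2t_2=2a+b$ and $3t_3=2s_2+a+2b+3c$. Therefore
$$s_2=a+2b+3c-3\tau,\qquad n=4a+\tfrac{11}2b+7c-5\tau,\qquad m=5a+7b+9c-6\tau.$$
So $11m-14n=4\tau+c-a$, and (5) becomes $2a+b\le3\tau+5$.

If $\tau\ge1$, the last inequality gives $a\le4\tau$. If $\tau=0$, then $a=0$ by (3). In both cases $11m\ge14n$, and Lemma 3 gives $\operatorname{mad}(G)\ge28/11$.

### Three colours

It suffices to show that $s_2+t_2\le3(s_3+t_3)$, which is equivalent to $2m/n\ge9/4$. Subtracting twice the identity $2t_2+3t_3=2s_2+3s_3$ from (5) gives
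$$s_2+t_2\le s_3+3t_3+2.$$
This is enough when $s_3\ge1$.

Suppose that $s_3=0$. Then $S$ is the edge set of a loopless multigraph $M$ on $T$, and $K$ is its line graph. By (1), no edge of $M$ joins two vertices of $T_2$. We show that no $w\in T_3$ has two edges $wu,wu'$ to $T_2$. This is a special case of Vizing's adjacency lemma [14].

Two such edges are tight, so $u\ne u'$. Properly $3$-colour all the other edges of $M$. Each of $w,u,u'$ meets exactly one coloured edge. The colouring extends unless the colours at $u$ and $u'$ agree and differ from the colour at $w$. So we may assume that the colours at $w,u,u'$ are $1,2,2$.

Each of these three vertices is an end of a maximal path coloured with $1$ and $2$. Since three is odd, one of these paths contains exactly one of them. Swapping the two colours on that path gives a colouring that extends, a contradiction.

Thus $2t_2\le t_3$, and $s_2+t_2=2t_2+\frac32t_3\le3t_3$, as required.

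### Sharpness

Join two vertices by three internally disjoint paths of length $3$, as in an example of [13]. One of the two vertices and the three neighbours of the other conflict pairwise, so $\chi_i\ge4=\Delta+1$. The graph has $8$ vertices and $9$ edges, and each proper subgraph has at most one cycle. So its maximum average degree is $9/4$.

Next take the incidence graph of the points $0,1,2,3,4$ and the sets
$$\{0,1,2\},\quad\{0,3,4\},\quad\{1,3\},\quad\{1,4\},\quad\{2,3\},\quad\{2,4\}.$$
The five points conflict pairwise, so $\chi_i\ge5=\Delta+2$. The graph has $11$ vertices and $14$ edges.

To find its maximum average degree, let each edge share $11$ units between its ends. An edge with an end of degree $2$ gives $7$ to that end and $4$ to the other. Every other edge gives $6$ to its point and $5$ to its set. Each vertex receives $14$ units, so a subgraph with $n'$ vertices and $m'$ edges has $11m'\le14n'$. Hence the maximum average degree is $28/11$. This completes the proof of Theorem 2. $\square$
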